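\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Between One and Three Standard Deviations: Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reis and Song proved that every matrix in $[-1,1]^{n\times n}$ has discrepancy below $2.9992\sqrt n+4$, and that a Hadamard matrix with a few columns resampled at random typically has discrepancy above $1.0000002\sqrt n$. We give simpler proofs of both theorems, each in a slightly stronger form.

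For the upper bound, which becomes $2.973\sqrt n+4$, we give every row a Gaussian weight and freeze the row with probability equal to its weight. The scalar estimate behind the argument reduces to $e^2<8$. For the lower bound, we sum over all signings at once using a single exponential moment.
\end{abstract}

\section{Introduction}

The \emph{discrepancy} $\disc(A)$ of a matrix $A\in\R^{d\times n}$ is the least value of $\|Ax\|_\infty$ over $x\in\{-1,1\}^n$. Following Reis and Song~\cite{ReisSong}, let $D_n$ be the maximum of $\disc(A)/\sqrt n$ over $A\in[-1,1]^{n\times n}$, and let $D_n^\pm\le D_n$ be the maximum over sign matrices. They showed that
\[
1<\limsup_{n\to\infty}D_n^\pm\le\limsup_{n\to\infty}D_n<3.
\]
We reprove both of their theorems without using any of their lemmas.

We begin with the lower bound. A Hadamard matrix is a sign matrix $H_0$ of order $n$ with $H_0^\top H_0=nI_n$. Olson and Spencer~\cite{OlsonSpencer} noted that orthogonality forces $\disc(H_0)\ge\sqrt n$, and Bandeira~\cite[Conjecture 12]{BandeiraEtAl} conjectured that arbitrarily large sign matrices beat this by a constant factor. Reis and Song confirmed the conjecture by proving the following statement with failure probability $2^{-n/20000}$~\cite[Theorem 1.1]{ReisSong}. Here and below, $\delta:=2^{-22}$.

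\begin{theorem}\label{thm:lower}
Let $H_0$ be a Hadamard matrix whose order $n\ge2^{50}$ is a power of two. Form $A$ by overwriting any fixed $\delta n$ columns of $H_0$ with independent uniform signs. Then
\[
\Pp\bigl[\disc(A)\le(1+\delta)\sqrt n\bigr]\le e^{-0.007n}.
\]
Consequently $\limsup_{n\to\infty}D_n^\pm\ge1+\delta>1.0000002$.
\end{theorem}

Section~\ref{sec:lower} contains the proof. In the other direction, Spencer~\cite{Spencer} proved $D_n\le6$. Algorithms reaching $O(\sqrt n)$ were found by Bansal~\cite{Bansal} and by Lovett and Meka~\cite{LovettMeka}, and Pesenti and Vladu~\cite{PesentiVladu} reached $4.1\sqrt n+O(1)$. The recent proofs of the Koml\'os conjecture~\cite{GuoFangLu,KaringulaLovett,AkbasSra} also bound $D_n$, but with constants above $6$. The only proof we know of a constant below $3$ is that of Reis and Song~\cite[Theorem 1.2]{ReisSong}, whose bound for $A\in[-1,1]^{d\times n}$ is
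\begin{equation}\label{eq:RS}
\disc(A)\le\sqrt{3n\arsinh(10d/n)}+4.
\end{equation}
In Section~\ref{sec:upper} we prove the following.

\begin{theorem}\label{thm:upper}
Let $n,d\ge1$ and $m:=\min\{n,d\}$. Every $A\in[-1,1]^{d\times n}$ satisfies
\[
\disc(A)\le\sqrt{3m\log(7ed/m)}+4.
\]
Hence $D_n<2.973+4/\sqrt n$, and $D_n<3$ once $n\ge22000$.
\end{theorem}

This implies Eq.~\eqref{eq:RS} for all $n$ and $d$. Indeed, $7e<20$, and $\arsinh t=\log(t+\sqrt{1+t^2})$ is concave on $[0,\infty)$ and vanishes at $0$, so
\[
m\log(7ed/m)<m\arsinh(10d/m)\le n\arsinh(10d/n).
\]

\subsection{Proof overview}

Both proofs start from the strategies of~\cite{ReisSong}. We describe what is kept and what becomes unnecessary.

\textbf{Lower bound.}
Let $H$ be the unchanged part of $H_0$, and let $u$ be the corresponding part of a signing. Reis and Song take a union bound over signings and exploit two facts: $\|Hu\|_2$ is constant, while $\|Hu\|_1$ is usually far below its largest possible value. They split the signings into two classes according to $\|Hu\|_1$, prove a different probability estimate for each class, and count one class with Talagrand's inequality. Both estimates rest on a sharp binomial tail bound.

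We use the same two facts, but put the $\ell_1$ norm into the estimate for a single row. If a row of $Hu$ has absolute value $y\sqrt n$, we bound the probability that it ends up small by $\frac12e^{P(y)}$ for a quadratic polynomial $P$. In the product over rows, the quadratic terms add up to a constant and the linear terms to a multiple of $\|Hu\|_1$. The factor $2^{-n}$ turns the union bound into an average over $u$, which is an exponential moment of a convex function. Thus no signings need to be classified or counted. The sharp tail bound is not needed either: a tangent line given by log-concavity is enough, and we only need its slope roughly.

\textbf{Upper bound.}
From~\cite{ReisSong} we take the plan of minimizing a potential $s^{-1}\sum_i\phi\bigl((\Delta-\langle a_i,z\rangle)/\sqrt s\bigr)$, where $\Delta$ is the target and $s=s(z)$ measures how far $z\in[-1,1]^n$ is from a vertex. A second derivative test shows that the minimizer is close enough to a vertex to be rounded. Their profile $\phi(t)=5/\sinh(t^2/3)$ is singular. Its analysis uses a semicontinuity argument, a trace bound with capped weights, and a two-parameter inequality. The last of these is reduced to an inequality between hyperbolic functions, whose verification they omit.

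We take the Gaussian $\phi(t)=e^{1-t^2/3}$ and simply restrict the domain to $t\ge\sqrt3$. The potential is then smooth on a compact set, and the weight $p_i$ of each row is a \emph{probability}, equal to $1$ exactly when the constraint of that row is tight. At a minimizer we freeze row $i$ with probability $p_i$, meaning that we only move orthogonally to it. This single step protects all tight constraints, damps the curvature of row $i$ by the factor $1-p_i$, and costs on average at most $\sum_ip_i$ dimensions, which is the quantity the potential controls. An ordinary trace then finishes the proof.

Moving orthogonally to tight constraints is the idea of Lovett and Meka~\cite{LovettMeka}, and constraints that relax as the coloring progresses appear in~\cite{BLV,BansalGFL}. Pesenti and Vladu~\cite{PesentiVladu} take a trace after freezing the heaviest rows. Our random choice was suggested by a convex combination used in~\cite[Appendix C]{ReisSong}.

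\section{Proof of the lower bound}\label{sec:lower}

\subsection{Preliminaries}

We use concentration for convex functions in its exponential moment form; see~\cite{Ledoux} and~\cite[Chapters 5 and 6]{BLM}. We recall the standard derivation in order to fix the constant.

\begin{lemma}[Convex concentration]\label{lem:convex}
If $f:\R^N\to\R$ is convex and $\ell$-Lipschitz in the Euclidean norm, and $u$ is uniform on $\{-1,1\}^N$, then $\E e^{f(u)}\le e^{\E f(u)+\ell^2}$.
\end{lemma}

\begin{proof}
Let $u^j$ be $u$ with coordinate $j$ flipped. Gross's logarithmic Sobolev inequality~\cite[Theorem 5.1]{BLM} states that every real function $G$ on $\{-1,1\}^N$ satisfies
\[
\E[G^2\log G^2]-\E[G^2]\log\E[G^2]\le\sum_j\E\bigl[(G(u)-G(u^j))_+^2\bigr].
\]
Take $G=e^{tf/2}$ with $t>0$. A subgradient $\xi$ of $f$ at $u$ has $\|\xi\|_2\le\ell$ and $f(u)-f(u^j)\le2|\xi_j|$, so the right side is at most $t^2\ell^2\,\E e^{tf}$. This says that $t^{-1}\log\E e^{tf}$ has derivative at most $\ell^2$. Integrate over $0<t\le1$.
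\end{proof}

Let $S_k$ be a sum of $k$ independent uniform signs, with $k\ge2$ even, and put $\beta_k:=\Pp[S_k=0]$. We use three classical facts:
\begin{equation}\label{eq:classical}
0.7\le\sqrt k\,\beta_k\le0.8,\qquad
\E|S_k|=k\beta_k\le0.8\sqrt k,\qquad
\Pp[S_k\le t\sqrt k]\le e^{-t^2/2}\quad(t\le0).
\end{equation}
The first holds because $\sqrt k\,\beta_k$ increases from $1/\sqrt2$ to $\sqrt{2/\pi}$ by Wallis's product. The others are de Moivre's formula~\cite{DiaconisZabell} and Hoeffding's inequality~\cite{Hoeffding}.

The next lemma is our estimate for one row. It is modeled on~\cite[Lemma 2.2(d)]{ReisSong}, whose proof also treats three ranges. The new feature is the term linear in $y$.

\begin{lemma}\label{lem:row}
Let $n\ge2^{50}$ be a power of two, $k:=\delta n$ and $b:=1+\delta$. There is $\lambda>0$ with $\lambda\delta<0.0002$ such that, for all $y\ge0$,
\[
\Pp\Bigl[y+\frac{S_k}{\sqrt n}\le b\Bigr]\le\frac12\exp\Bigl(0.002+\lambda(b^2-y^2)+\frac{y-b}{10}\Bigr).
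\]
\end{lemma}

\begin{proof}
Write $\beta:=\beta_k<0.0001$. Partial sums of a log-concave sequence are log-concave, so $F_j:=\Pp[S_k\le2j]$ satisfies $F_j\le F_0(F_0/F_{-1})^j$ for every integer $j$. By symmetry, $F_0=(1+\beta)/2$ and $F_{-1}=(1-\beta)/2$. Taking $j=\lfloor t\sqrt k/2\rfloor$ gives, for all real $t$,
\begin{equation}\label{eq:tangent}
\Pp[S_k\le t\sqrt k]\le\tfrac12e^{\beta+\alpha t},\qquad\text{where }\alpha:=\frac{\sqrt k}2\log\frac{1+\beta}{1-\beta}.
\end{equation}
By Eq.~\eqref{eq:classical}, $0.7\le\alpha\le0.81$. Set $\lambda:=(\alpha/\sqrt\delta+0.1)/(2b)<830$, so that $\lambda\delta<0.0002$. With $t:=(b-y)/\sqrt\delta<2049$, the event in the lemma is $S_k\le t\sqrt k$, and the choice of $\lambda$ gives
\[
Q:=\lambda(b^2-y^2)+\frac{y-b}{10}=\alpha t-\lambda\delta t^2.
\]
For $|t|\le3$, we have $\beta+\alpha t\le Q+0.002$, and Eq.~\eqref{eq:tangent} applies. For $3<t<2049$, we have $Q\ge3(0.7-0.41)>\log2$, so the claimed bound exceeds $1$. For $t<-3$, we have $\log2-Q\le(\frac19+\frac13+\lambda\delta)t^2<t^2/2$, and Hoeffding's inequality applies.
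\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Take $k,b,\lambda$ from Lemma~\ref{lem:row}, and order the columns so that $A=[\,H\mid B\,]$, where $B$ is the random $n\times k$ block. Fix a signing $x=(u,v)$, and put
\[
y_i:=\frac{|(Hu)_i|}{\sqrt n},\qquad f(u):=\frac{\|Hu\|_1}{10\sqrt n}=\frac1{10}\sum_{i=1}^ny_i.
\]
Since $H^\top H=nI$, we have $\sum_iy_i^2=(1-\delta)n$, and hence $\lambda\sum_i(b^2-y_i^2)\le4\lambda\delta n<0.001n$. The coordinates of $Bv$ are independent copies of the symmetric variable $S_k$. Lemma~\ref{lem:row} therefore gives
\[
\Pp_B\bigl[\|Ax\|_\infty\le b\sqrt n\bigr]
\le\prod_{i=1}^n\Pp\Bigl[y_i+\frac{S_k}{\sqrt n}\le b\Bigr]
\le2^{-n}e^{0.003n+f(u)-0.1n}.
\]
The function $f$ is convex on $\R^{n-k}$. It is $(\sqrt n/10)$-Lipschitz, because $\|Hw\|_1\le\sqrt n\,\|Hw\|_2=n\|w\|_2$ for all $w$. For uniform $u$, Eq.~\eqref{eq:classical} gives $\E f(u)=\frac{\sqrt n}{10}\E|S_{n-k}|\le0.08n$. Summing over all $2^n$ signings and applying Lemma~\ref{lem:convex},
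\[
\Pp_B\bigl[\disc(A)\le b\sqrt n\bigr]\le e^{-0.097n}\,\E_ue^{f(u)}\le e^{(-0.097+0.08+0.01)n}=e^{-0.007n}.\qedhere
\]
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

Let $a_1,\ldots,a_{2d}$ be the rows of $A$ and their negatives. Put $\Delta:=\sqrt{3m\log(7ed/m)}$, and note that $\Delta^2>3m$. We measure how far $z\in[-1,1]^n$ is from a vertex by
\[
R(z):=\sum_{j=1}^nh(z_j),\qquad\text{where }h(t):=(1-t^2)\Bigl(1-\frac{t^2}{20}\Bigr),
\]
and set $s(z):=R(z)-4$. The second factor of $h$ only tunes the constant: without it, the argument gives $8e$ in place of $7e$. Our domain is the compact set
\[
\K:=\bigl\{z\in[-1,1]^n:\ 1\le s(z)\le m,\quad\langle a_i,z\rangle+\sqrt{3s(z)}\le\Delta\text{ for all }i\in[2d]\bigr\}.
\]
On $\K$ we define
\[
r_i:=\frac{(\Delta-\langle a_i,z\rangle)^2}{3s(z)}-1\ge0,\qquad
p_i:=e^{-r_i}\in(0,1],\qquad
\Phi(z):=\frac1{s(z)}\sum_{i=1}^{2d}p_i.
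\]
The constraint of row $i$ is tight exactly when $p_i=1$.

\subsection{Scalar inequalities}

We need one estimate for the rows and one for the coordinates. Write $c(t):=-h''(t)=\frac3{10}(7-2t^2)$. This is positive on $[-1,1]$, so $s$ is concave on the cube.

\begin{lemma}\label{lem:scalar}
Let $r\ge0$ and $|t|\le1$. Then
\begin{itemize}
\item[(a)] $(1-e^{-r})(2r+1)\le\frac94r$;
\item[(b)] $1-|t|\le h(t)\le1$ and $1-\dfrac3{2c(t)}\ge\dfrac27h(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) rearranges to $(4-r)e^r\le4+8r$. The two sides agree at $r=0$, and the left side has derivative $(3-r)e^r\le e^{2-r}e^r=e^2<8$.

For (b), we have $h(t)\le1-t^2\le1$. The lower bound on $h$ follows from $(1+|t|)(1-t^2/20)\ge1+|t|-t^2/10\ge1$. Finally, $1-\frac3{2c(t)}=\frac{2(1-t^2)}{7-2t^2}\ge\frac27(1-t^2)$.
\end{proof}

\subsection{Derivatives of the potential}

We have $\Phi(z)=\sum_ig(\Delta-\langle a_i,z\rangle,s(z))$, where $g(y,s):=e^{-r}/s$ and $r:=y^2/(3s)-1$. Differentiating,
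\begin{equation}\label{eq:partials}
s^2\,\partial_sg=re^{-r},\qquad s^2\,\partial_y^2g=\tfrac23(2r+1)e^{-r}.
\end{equation}
Let $z\in\K$ and $v\perp\nabla s(z)$. Along the line $z+\tau v$, the first argument of $g$ is affine in $\tau$. At $\tau=0$, the second argument has derivative $0$ and second derivative $-\sum_jc(z_j)v_j^2$. The chain rule gives
\begin{equation}\label{eq:second}
s(z)^2\,\frac{d^2}{d\tau^2}\Phi(z+\tau v)\Big|_{\tau=0}=\sum_{i=1}^{2d}w_i\langle a_i,v\rangle^2-L\sum_{j=1}^nc(z_j)v_j^2,
\end{equation}
where
\[
w_i:=\tfrac23(2r_i+1)p_i>0,\qquad L:=\sum_{i=1}^{2d}r_ip_i.
\]
Here $L>0$. Indeed, the rows come in opposite pairs, so some $i$ has $\langle a_i,z\rangle\le0$, and then $r_i\ge\Delta^2/(3m)-1>0$.

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proposition}[Random freezing]\label{prop:freeze}
If $z$ minimizes $\Phi$ on $\K$ and $s(z)>1$, then $\Phi(z)>2/7$.
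\end{proposition}

\begin{proof}
Let $J:=\{j:|z_j|<1\}$. Choose a random set $I\subseteq[2d]$ by including each $i$ with probability $p_i$, so that $I$ contains every tight row. Let $V$ be the space of vectors supported on $J$ that are orthogonal to $\nabla s(z)$ and to all $a_i$ with $i\in I$. Then $\dim V\ge|J|-1-|I|$.

Fix $v\in V$. For small $|\tau|$, the point $z+\tau v$ lies in the cube, and $1<s(z+\tau v)\le s(z)$ by continuity and concavity. The constraints of rows in $I$ still hold, since their inner products are unchanged and $s$ has not increased. The other row constraints still hold because they were strict. So $z+\tau v\in\K$, and the second derivative in Eq.~\eqref{eq:second} is nonnegative:
\[
L\sum_{j\in J}c(z_j)v_j^2\le\sum_{i\notin I}w_i\langle a_i,v\rangle^2\qquad\text{for all }v\in V.
\]
Sum this over a basis of $V$ that is orthonormal for the inner product $\sum_{j\in J}c(z_j)v_jv_j'$. By Bessel's inequality, the values $\langle a_i,v\rangle^2$ over this basis add up to at most $\sum_{j\in J}a_{ij}^2/c(z_j)\le M$, where $M:=\sum_{j\in J}1/c(z_j)$. Hence
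\[
L\,(|J|-1-|I|)\le M\sum_{i\notin I}w_i.
\]
Take expectations over $I$ and apply Lemma~\ref{lem:scalar}(a):
\[
L\Bigl(|J|-1-\sum_ip_i\Bigr)\le M\sum_i(1-p_i)w_i\le\frac32M\sum_ir_ip_i=\frac32ML.
\]
Now cancel $L$. By Lemma~\ref{lem:scalar}(b) and $h(\pm1)=0$,
\[
s(z)\Phi(z)=\sum_ip_i\ge\sum_{j\in J}\Bigl(1-\frac3{2c(z_j)}\Bigr)-1\ge\frac27R(z)-1>\frac27s(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Rounding $z\in[-1,1]^n$ to a nearest sign vector moves coordinate $j$ by $1-|z_j|\le h(z_j)$. Since the entries of $A$ lie in $[-1,1]$,
\begin{equation}\label{eq:round}
\disc(A)\le\|Az\|_\infty+R(z).
\end{equation}
As in the standard reduction to $n\le d$, let $z^0$ be a vertex of the polytope $\{z\in[-1,1]^n:Az=0\}$. The columns $j$ of $A$ with $|z_j^0|<1$ are linearly independent, so $R(z^0)\le m$. If $R(z^0)<5$, then Eq.~\eqref{eq:round} gives $\disc(A)<5<\Delta+4$.

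Otherwise $z^0\in\K$, because $\Delta^2>3m$. For the same reason, Eq.~\eqref{eq:partials} shows that $g(\Delta,\cdot)$ increases on $(0,m]$. Therefore
\[
\Phi(z^0)=2d\,g(\Delta,s(z^0))\le2d\,g(\Delta,m)=\frac{2d}m\cdot\frac m{7d}=\frac27.
\]
Let $z$ minimize the continuous function $\Phi$ on $\K$. Then $\Phi(z)\le2/7$, so $s(z)=1$ by Proposition~\ref{prop:freeze}. Thus $R(z)=5$ and $\|Az\|_\infty\le\Delta-\sqrt3$, and Eq.~\eqref{eq:round} gives $\disc(A)\le\Delta+5-\sqrt3<\Delta+4$.
\end{proof}

\end{document}
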